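\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On ground states of multicomponent vortex lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rapidly rotating mixtures of Bose--Einstein condensates are described by $N$ wave
functions in the lowest Landau level. Their ground states are expected to be crystals
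of interlaced vortices. We solve the $SU(N)$-symmetric problem for every $N$: a
hexagonal crystal minimizes the energy among all bounded states, periodic or not.
For three equally populated components we solve the problem in the whole miscible
range of couplings. When the components repel each other, and do so less than they
repel themselves, the three-coloured triangular lattice is a ground state and is the
only periodic one. We deduce the Thomas--Fermi limit in a harmonic trap. We also show
that hexagonal skyrmion crystals minimize the Coulomb energy of $SU(N)$ quantum Hall
textures, up to a factor tending to one as $N\to\infty$. The proofs use the recently
constructed sharp Gaussian minorants for the triangular lattice.
\end{abstract}

\section{Introduction}

\subsection{Problem and results}

A superconductor near the upper critical field and a condensate in fast rotation lead
to the same variational problem: minimize the mean of $|u|^4$ in the lowest Landau
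level, with the mean of $|u|^2$ fixed. This is Abrikosov's problem \cite{Abr}. Among
lattices with one vortex per cell, the triangular one is the best (see \cite{ABN}).
The restriction to lattices was removed only recently \cite{DS,AR}, after the proof of
the universal optimality of the triangular lattice \cite{O1,O2}.

With several components there is more to decide. Each component has its own vortices,
and repulsion pushes its mass into the vortex cores of the others. Mueller and Ho
\cite{MH} predicted that two components pass through triangular, oblique, square and
rectangular lattices as the coupling grows. Luo and Wei \cite{LW} treated this problem
rigorously for two translates of one lattice. For three components, the simulations of
Cipriani and Nitta \cite{CN} show a single ordered, three-coloured triangular lattice.
At the $SU(N)$-symmetric coupling the vortex lattices become skyrmion crystals. These
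were studied for spin-one bosons in \cite{RLSR}. For quantum Hall ferromagnets,
Kovrizhin, Dou\c cot and Moessner \cite{KDM} proposed a hexagonal crystal built from
theta functions, for every $N$.

These works use numerics or compare states in a prescribed family. We compare all
states. Let $\Lambda\subset\C$ be a triangular lattice of covolume one, and put
\begin{equation}\label{beta}
 \beta_t:=\sum_{\lambda\in\Lambda}e^{-\pi t|\lambda|^2}
 =\sum_{m,n\in\Z}e^{-\frac{2\pi t}{\sqrt3}(m^2+mn+n^2)},\qquad t>0 .
\end{equation}
Thus $\beta_1\approx1.1596$ is the Abrikosov constant, $\beta_2\approx1.00424$ and
$\beta_3\approx1.000113$. We prove the following.
\begin{itemize}
\item The Abrikosov constant of the $SU(N)$-symmetric problem is $\beta_N$, and it is
attained by a hexagonal crystal.
\item If $N=m^2+mn+n^2$ with $m,n\in\Z$, then one and the same $N$-coloured triangular
lattice is a ground state for all repulsive miscible couplings. For $N=3$ it is the
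only periodic ground state in the interior of this range.
\item The crystal of \cite{KDM} has asymptotically minimal Coulomb energy as
$N\to\infty$.
\end{itemize}

\subsection{The energy}

We choose units with one flux quantum per unit area. The lowest Landau level consists
of the functions $\Phi(z)e^{-\pi|z|^2/2}$ with $\Phi$ entire. We write $\cF$ for the
square integrable ones and $\cF^\infty$ for the bounded ones. For
$u=(u_1,\dots,u_N)$, let $\rho_j=|u_j|^2$ and $\rho=\rho_u=\sum_j\rho_j$. The
interaction energy density at coupling $\alpha$ is
\begin{equation}\label{I}
 I_\alpha(u):=\sum_j\rho_j^2+\alpha\sum_{j\ne k}\rho_j\rho_k
 =(1-\alpha)\sum_j\rho_j^2+\alpha\rho^2 .
\end{equation}
Let $\av\cdot_R$ be the mean over the disc $|z|<R$, and let $\av\cdot$ be its limit as
$R\to\infty$, when this exists. We call $u\in(\cF^\infty)^N$ \emph{normalized} if
$\av{\rho_j}=1$ for all $j$. The energy of such a state is
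\[
 e_\alpha(u):=\frac1N\liminf_{R\to\infty}\av{I_\alpha(u)}_R .
\]

\subsection{Symmetries}

Put $a\wedge z=\operatorname{Im}(\bar az)$. The lowest Landau level is invariant under
rotations and under the magnetic translations
\begin{equation}\label{T}
 T_au(z):=e^{i\pi a\wedge z}u(z-a),\qquad T_aT_b=e^{i\pi a\wedge b}\,T_{a+b}.
\end{equation}
The density $I_\alpha$ is unchanged if the components are permuted or multiplied by
constant phases. For $\alpha=1$ it is invariant under all of $U(N)$.

\subsection{Vortex lattices}

Each lattice $\Gamma$ of covolume one carries an Abrikosov function
$\phi_\Gamma\in\cF^\infty$, with $\av{|\phi_\Gamma|^2}=1$ and
$T_\gamma\phi_\Gamma=\pm\phi_\Gamma$ for $\gamma\in\Gamma$
(see Section \ref{sec:phi}). Its zeros form a translate of $\Gamma$.

\begin{definition}
Let $\cH$ be a triangular lattice of covolume $1/N$. Let $\Gamma\subset\cH$ be a
sublattice of index $N$, with coset representatives $a_1,\dots,a_N$. We call
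\[
 u=(T_{a_1}\phi_\Gamma,\dots,T_{a_N}\phi_\Gamma)
\]
a \emph{hexagonal crystal}. If $\Gamma$ is also triangular, we call $u$ an
\emph{$N$-coloured triangular lattice}.
\end{definition}

Hexagonal crystals exist for all $N$. Coloured triangular lattices exist when
$N=m^2+mn+n^2$, that is, for $N=1,3,4,7,9,\dots$: take
$\Gamma=(m+ne^{i\pi/3})\cH$.

\subsection{Main results}

Define $b_N(\alpha):=(1-\alpha)\beta_1+\alpha N\beta_N$.

\begin{theorem}\label{thm:bulk}
Let $N\ge1$ and $u\in(\cF^\infty)^N$.
\begin{itemize}
\item[(i)] If $\av\rho$ exists, then
$\liminf_{R\to\infty}\av{\rho^2}_R\ge\beta_N\av\rho^2$. Every hexagonal crystal gives
equality.
\item[(ii)] If $u$ is normalized and $0\le\alpha\le1$, then
$e_\alpha(u)\ge b_N(\alpha)$. Every $N$-coloured triangular lattice gives equality.
\item[(iii)] Let $N=3$ and $0<\alpha<1$. Suppose that $u$ is normalized, that each
$\rho_j$ is periodic with respect to some lattice, and that
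$e_\alpha(u)=b_3(\alpha)$. Then $u$ is a $3$-coloured triangular lattice, up to a
magnetic translation and constant phases.
\end{itemize}
\end{theorem}

\begin{remark}
For $N\ge2$ the rest of the miscible range is $-1/(N-1)<\alpha<0$. There
$I_\alpha\ge(1+(N-1)\alpha)\sum_j\rho_j^2$. So (i), applied to each component, shows
that $(\phi_\Lambda,\dots,\phi_\Lambda)$ is a ground state.
\end{remark}

In a harmonic trap the rapid rotation limit is, after scaling, the limit $R\to\infty$ of
\[
 E_R(u):=\frac1{R^2}\int\Big(\frac{|z|^2}{R^2}\rho+\frac12I_\alpha(u)\Big),
 \qquad u\in\cF^N,\quad \int\rho_j=R^2\ \text{ for all } j.
\]

\begin{theorem}\label{thm:trap}
Assume either that $\alpha=1$, or that $0\le\alpha\le1$ and $N=m^2+mn+n^2$. Let
$b=b_N(\alpha)$ and $\kappa=\sqrt{2b/\pi}$. Then $\inf E_R\to\frac23N\kappa$ as
$R\to\infty$. If $E_R(u^R)$ tends to this value, then $\rho_{u^R}(Rx)$ converges
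weakly in $L^2$ to $N(\kappa-|x|^2)_+/b$.
\end{theorem}

Finally, a \emph{texture} is a state $u\in(\cF^\infty)^N$ whose density $\rho$ is
positive and periodic with respect to some lattice. It defines a holomorphic map
$[u_1:\dots:u_N]$ into $\C P^{N-1}$, with topological charge density
$1+\frac1{4\pi}\Delta\log\rho$. Put $\chi_\zeta(z)=e^{2\pi i\zeta\wedge z}$. Up to a
constant factor, the Coulomb energy per unit area of this charge in a neutralizing
background is
\[
 \cC(u):=\sum_\zeta|\zeta|^3|h_\zeta|^2,\qquad\text{where}\quad
 \log\rho=\sum_\zeta h_\zeta\chi_\zeta .
\]

\begin{theorem}\label{thm:QH}
Let $r=(2N/\sqrt3)^{1/2}$. The infimum of $\cC$ over all $N$-component textures, with
all period lattices, is $(1+o(1))\,6r^3e^{-\pi r^2}$ as $N\to\infty$. Hexagonal
crystals have the same asymptotic energy.
\end{theorem}

We use two results from recent preprints. The first provides the auxiliary functions
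conjectured by Cohn and Kumar \cite{CK}.

\begin{thmA}[\cite{O1,O2}]
For every $t>0$ there is a real radial Schwartz function $f_t$ on $\R^2$ such that
$f_t(x)\le e^{-\pi t|x|^2}$ and $\hat f_t\ge0$ everywhere. The first inequality is an
equality on $\Lambda\setminus\{0\}$. The second is an equality at the nonzero points
of the dual lattice.
\end{thmA}

The second is the equality case for one component. It is needed only for
Theorem \ref{thm:bulk}(iii).

\begin{thmB}[\cite{AR}]
Let $v\in\cF^\infty$ be an eigenfunction of $T_\gamma$ for all $\gamma$ in some
lattice. If $\av{|v|^2}=1$ and $\av{|v|^4}=\beta_1$, then $v=cT_a\phi_\Gamma$ for some
$|c|=1$, some $a\in\C$ and some triangular $\Gamma$.
\end{thmB}

\subsection{The key ideas of the proofs}

We attach to $u$ the $N\times N$ matrix $V(\xi)=\big((u_j,T_\xi u_k)\big)_{j,k}$. The
integral of $\rho^2$ is the Gaussian energy of $\mu=|\operatorname{tr}V|^2$, and the
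Fourier transform of $\mu$ is $\nu=\operatorname{tr}V^*V$. The number of components
enters through the inequality $\mu\le N\nu$. It makes $\mu$ behave like the pair
correlation of a point configuration of density $1/N$, so that the linear programming
method of \cite{CE,CK} applies at that density.

For $N=1$ one has $\mu=\nu$, the classical self-duality of the radar ambiguity
function, and we recover the bound of \cite{DS,AR}. For general $N$, the pair
$\mu,\nu$ and the inequality between them are the analogues of the weight enumerators
of quantum codes \cite{SL,Bur}.

A coloured triangular lattice minimizes both terms on the right of \eqref{I} at once.
This is why three components have no structural transition for $0<\alpha<1$.

The Coulomb energy needs a further step, since it depends on $\log\rho$ and hardly
sees long waves. We remove the long waves locally by a holomorphic factor, and we
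control $f_N$ at the scale $e^{-\pi r^2}$ using only the sign and equality conditions
of Theorem A.

\subsection{Possible extensions}

We do not classify the minimizers at $\alpha=1$. If $0<\alpha<1$ and $N$ is not of the
form $m^2+mn+n^2$, we obtain only a lower bound. We also do not decide whether the
hexagonal crystal minimizes $\cC$ exactly at a fixed $N$.

\subsection{Organization of the paper}

Section \ref{sec:phi} computes the energy of the crystals, and Section \ref{sec:V}
proves the basic lower bound. Theorems \ref{thm:bulk} and \ref{thm:trap} are proved in
Section \ref{sec:gs}, and Theorem \ref{thm:QH} in Section \ref{sec:QH}. Two elementary
estimates are left to the appendices.

\paragraph{Notation.} The $L^2$ inner product $(\cdot,\cdot)$ is antilinear in the
first entry, and $\|\cdot\|$ is its norm. We put $\hat f(\xi)=\int f\chi_\xi$. On
radial functions this is the usual Fourier transform. Constants $C$ are absolute.

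\section{The functions $\phi_\Gamma$ and the hexagonal crystals}\label{sec:phi}

The orthogonal projection $\Pi$ onto $\cF$ has the Hermitian kernel
$e^{\pi z\bar w-\pi|z|^2/2-\pi|w|^2/2}$, whose modulus is $e^{-\pi|z-w|^2/2}$. Hence
$\Pi$ also acts on bounded functions, and
$\av{\bar v\,\Pi v'}_R-\av{\overline{\Pi v}\,v'}_R\to0$ for bounded $v,v'$.

\begin{lemma}\label{lem:Pi}
For $v\in\cF^\infty$, and in particular for $v\in\cF$, we have
$\Pi(\chi_\xi v)=e^{-\pi|\xi|^2/2}T_\xi v$.
\end{lemma}

\begin{proof}
Let $v=\Phi e^{-\pi|z|^2/2}$. We have $\chi_\xi(w)=e^{\pi\bar\xi w-\pi\xi\bar w}$. The
reproducing formula for the entire function $e^{\pi\bar\xi w}\Phi(w)$, at the point
$z-\xi$, reads
\[
 \int e^{\pi(z-\xi)\bar w}\,e^{\pi\bar\xi w}\Phi(w)\,e^{-\pi|w|^2}dw
 =e^{\pi\bar\xi(z-\xi)}\Phi(z-\xi).
\]
Multiplying by $e^{-\pi|z|^2/2}$ gives the claim.
\end{proof}

After a rotation, a lattice of covolume one is $\Gamma=a(\Z+\tau\Z)$, with
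$a=(\operatorname{Im}\tau)^{-1/2}$. Set
\[
 \phi_\Gamma(z)=c\,e^{\pi(z^2-|z|^2)/2}\sum_{n\in\Z}e^{\pi in^2\tau+2\pi inz/a},
\]
with $c>0$ fixed by $\av{|\phi_\Gamma|^2}=1$. The quasi-periodicity of the theta series
gives $T_a\phi_\Gamma=T_{a\tau}\phi_\Gamma=\phi_\Gamma$. By \eqref{T},
$T_\gamma\phi_\Gamma=\pm\phi_\Gamma$ for all $\gamma\in\Gamma$.

If a lattice $\mathcal L$ has covolume $A$, then $\chi_\xi$ is $\mathcal L$-periodic
exactly when $\xi\in A^{-1}\mathcal L$. So $|\phi_\Gamma|^2$ has frequencies in
$\Gamma$. For $\xi\in\Gamma$, Lemma \ref{lem:Pi} gives
$\av{|\phi_\Gamma|^2\chi_\xi}=\av{\bar\phi_\Gamma\,\Pi(\chi_\xi\phi_\Gamma)}
=\pm e^{-\pi|\xi|^2/2}$. This yields the classical expansion
\begin{equation}\label{phi2}
 |\phi_\Gamma|^2=\sum_{\xi\in\Gamma}\pm e^{-\pi|\xi|^2/2}\chi_\xi .
\end{equation}

\begin{proposition}\label{prop:crystal}
A hexagonal crystal is normalized and satisfies
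\begin{equation}\label{rhohex}
 \rho=N\sum_{\xi\in N\cH}\pm e^{-\pi|\xi|^2/2}\chi_\xi,\qquad
 \av{\rho^2}=N^2\beta_N .
\end{equation}
A coloured triangular lattice also satisfies $\av{\rho_j^2}=\beta_1$ for all $j$.
\end{proposition}

\begin{proof}
Sum the translates of \eqref{phi2}. For $\xi\in\Gamma$, the function $\chi_\xi$ is a
character of $\cH/\Gamma$. So $\sum_j\chi_\xi(-a_j)$ equals $N$ if $\xi\in N\cH$ and
vanishes otherwise. The lattice $N\cH$ is a rotation of $\sqrt N\Lambda$. Parseval's
identity now gives both averages.
\end{proof}

To pass from bounded states to square integrable ones we use the cut-off of \cite{ABN}.

\begin{lemma}\label{lem:cut}
Let $v\in\cF^\infty$ and $\psi\in C_c^\infty(\R^2)$, and put
$v^R=\Pi(\psi(\cdot/R)v)\in\cF$. Then $v^R(Rx)-\psi(x)v(Rx)$ tends to zero in
$L^4(dx)$ and in $L^2((1+|x|^2)dx)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Since $\Pi v=v$, the difference is bounded by
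\[
 \|v\|_\infty\int e^{-\pi|w|^2/2}\,|\psi(x+w/R)-\psi(x)|\,dw .
\]
By Minkowski's inequality, both norms of this function are $O(1/R)$.
\end{proof}

\section{The matrix $V$ and the lower bound}\label{sec:V}

For $u\in\cF^N$ define
\[
 V_{jk}(\xi)=(u_j,T_\xi u_k),\qquad
 \mu=\Big|\sum_jV_{jj}\Big|^2,\qquad \nu=\sum_{j,k}|V_{jk}|^2 .
\]

\begin{lemma}\label{lem:dual}
The functions $\mu$ and $\nu$ are integrable, and
\[
 |\hat\rho(\xi)|^2=e^{-\pi|\xi|^2}\mu(\xi),\qquad \hat\mu=\nu,\qquad \mu\le N\nu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Pi}, $\hat\rho(\xi)=e^{-\pi|\xi|^2/2}\sum_jV_{jj}(\xi)$. This is the
first relation. The third is the Cauchy--Schwarz inequality. For the second we use
Moyal's identity \cite{Fol}: for $v_1,\dots,v_4\in\cF$,
\[
 \int(v_1,T_\xi v_2)\,\overline{(v_3,T_\xi v_4)}\,d\xi=(v_1,v_3)(v_4,v_2).
\]
It shows that $V_{jk}\in L^2$. Take $v_1=v_2=u_j$ and $v_3=v_4=T_\eta u_k$. By
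\eqref{T}, $(v_3,T_\xi v_4)=e^{2\pi i\xi\wedge\eta}V_{kk}(\xi)$. Therefore
\[
 \int V_{jj}(\xi)\overline{V_{kk}(\xi)}\,e^{2\pi i\eta\wedge\xi}\,d\xi=|V_{jk}(\eta)|^2 .
\]
Now sum over $j$ and $k$.
\end{proof}

From now on, $f(\xi):=f_N(\xi/\sqrt N)$, with $f_N$ from Theorem A. Poisson summation
over $\Lambda$ gives $\hat f_N(0)=f_N(0)+\beta_N-1$. Hence
\begin{equation}\label{f}
 f\le e^{-\pi|\xi|^2},\qquad \hat f\ge0,\qquad \frac{\hat f(0)}N-f(0)=\beta_N-1 .
\end{equation}
Since $\hat f\ge0$, Lemma \ref{lem:dual} gives the basic inequality
\begin{equation}\label{basic}
 \int f\mu=\int\hat f\nu\ \ge\ \frac1N\int\hat f\mu\qquad\text{for all }u\in\cF^N .
\end{equation}

\begin{proposition}\label{prop:lsc}
Let $u^n\in\cF^N$ and $R_n\to\infty$. If $\sigma_n:=\rho_{u^n}(R_n\,\cdot)$ converges
weakly in $L^2$ to $\sigma$, then
\[
 \liminf_{n\to\infty}\|\sigma_n\|^2\ge\beta_N\|\sigma\|^2 .
\]
\end{proposition}

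\begin{proof}
Let $F=e^{-\pi|\xi|^2}-f+\hat f/N$. By \eqref{f}, $F$ is continuous and nonnegative,
and $F(0)=\beta_N$. For $u\in\cF^N$, Plancherel's theorem and \eqref{basic} give
\[
 \|\rho\|^2=\int e^{-\pi|\xi|^2}\mu\ \ge\int F\mu\ \ge\int F|\hat\rho|^2 .
\]
After rescaling, for each fixed $M$,
\[
 \|\sigma_n\|^2\ge\int F(\xi/R_n)\,|\hat\sigma_n(\xi)|^2d\xi
 \ge(\beta_N-o(1))\int_{|\xi|<M}|\hat\sigma_n|^2 .
\]
The last integral is weakly lower semicontinuous. Let $n\to\infty$ and then
$M\to\infty$.
\end{proof}

\section{Ground states: Proof of Theorems \ref{thm:bulk} and \ref{thm:trap}}
\label{sec:gs}

\subsection{Minimality}

The equality statements in (i) and (ii) follow from Proposition \ref{prop:crystal}
and \eqref{I}.

To prove the inequality in (i), choose $R_n\to\infty$ along which $\av{\rho^2}_R$
tends to its lower limit. Fix $0<s<1$. Take a smooth $\psi$ with $0\le\psi\le1$,
supported in the unit disc and equal to one for $|x|\le s$. Apply Lemma \ref{lem:cut}
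to each component of $u$. This gives $u^n\in\cF^N$ with
\[
 \sigma_n-\psi^2\rho(R_n\,\cdot)\to0\quad\text{in }L^2 .
\]
Along a subsequence, $\sigma_n$ has a weak limit $\sigma$. It is supported in the unit
disc, and $\int\sigma\ge\pi s^2\av\rho$. Proposition \ref{prop:lsc} and the
Cauchy--Schwarz inequality give
\[
 \pi\lim_n\av{\rho^2}_{R_n}\ge\liminf_n\|\sigma_n\|^2\ge\beta_N\|\sigma\|^2
 \ge\pi\beta_Ns^4\av\rho^2 .
\]
Letting $s\to1$ proves (i).

For (ii), apply (i) to $u$, and with $N=1$ to each $u_j$. Then insert these bounds
into \eqref{I}, whose coefficients are nonnegative.

\subsection{Uniqueness}

Let $u$ be as in (iii). Each $\rho_j$ has an absolutely convergent Fourier series, so
all the averages below exist. Since $0<\alpha<1$, equality in (ii) forces
\begin{equation}\label{eqs}
 \av{\rho_j^2}=\beta_1\quad(j=1,2,3),\qquad \av{\rho^2}=9\beta_3 .
\end{equation}
If $\gamma$ is a period of $\rho_j$, then $|T_\gamma u_j|=|u_j|$. Entire functions of
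equal modulus differ by a constant factor, so $u_j$ is an eigenfunction of $T_\gamma$.
By Theorem B, $u_j=c_jT_{a_j}\phi_{\Gamma_j}$, with $\Gamma_j$ triangular.

For a triangular lattice $\Gamma$ of covolume one, let
\[
 \Theta(a)=\sum_{\xi\in\Gamma}e^{-\pi|\xi|^2}\chi_\xi(a).
\]
Let $\pm p$ be the two classes modulo $\Gamma$ of centres of lattice triangles. Then
$\{0,\pm p\}+\Gamma$ is a triangular lattice of covolume $1/3$. By
Lemma \ref{lem:Theta}, $\Theta$ attains its minimum $\Theta_0$ exactly at $\pm p$, and
$\Theta_0<0.93$.

If $\Gamma_j=\Gamma_k$, then \eqref{phi2} gives
$\av{\rho_j\rho_k}=\Theta(a_j-a_k)\ge\Theta_0$. If $\Gamma_j\ne\Gamma_k$, the two
lattices have no shortest vector in common. Then \eqref{phi2} and \eqref{tails} give
$\av{\rho_j\rho_k}>0.99>\Theta_0$.

Evaluating $\av{\rho^2}$ on a $3$-coloured triangular lattice shows that
$9\beta_3=3\beta_1+6\Theta_0$. So \eqref{eqs} says that
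$\sum_{j<k}\av{\rho_j\rho_k}=3\Theta_0$. Hence the three lattices coincide, and
$a_j-a_k\equiv\pm p$ for $j\ne k$. This proves (iii). \qed

\subsection{The harmonic trap}

Consider the functional $\int(|x|^2\sigma+\frac b2\sigma^2)$ on probability densities.
It is strictly convex. Its minimizer is $\sigma_*=(\kappa-|x|^2)_+/b$, and its minimum
is $\frac23\kappa$.

For the upper bound, let $u$ be a hexagonal crystal, chosen to be a coloured triangular
lattice if $\alpha<1$. Let $\psi\in C_c^\infty$ be real, with $\int\psi^2=1$. Apply
Lemma \ref{lem:cut} to each component. The functions $\rho_j$ and $I_\alpha(u)$ are
periodic, with means $1$ and $Nb$. So the mass constraints are met after multiplying
the components by factors $1+o(1)$, and the energy tends to
$N\int(|x|^2\psi^2+\frac b2\psi^4)$. Letting $\psi$ approximate $\sqrt{\sigma_*}$, we
get $\limsup_R\inf E_R\le\frac23N\kappa$.

For the lower bound, take $R_n\to\infty$ and admissible $u^n$ of bounded energy. The
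functions $|u_j^n(R_n\,\cdot)|^2$ are bounded in $L^2$ and have bounded second moments.
Along a subsequence they converge weakly to probability densities $\sigma^j$. Let
$\sigma=N^{-1}\sum_j\sigma^j$. Proposition \ref{prop:lsc}, applied to each component
and to $u^n$, gives
\begin{align*}
 \liminf_nE_{R_n}(u^n)
 &\ge\int\Big(N|x|^2\sigma+\frac{(1-\alpha)\beta_1}2\sum_j(\sigma^j)^2
      +\frac{\alpha\beta_N}2N^2\sigma^2\Big)\\
 &\ge N\int\Big(|x|^2\sigma+\frac b2\sigma^2\Big)\ \ge\ \frac23N\kappa .
\end{align*}
Equality forces $\sigma=\sigma_*$. This proves Theorem \ref{thm:trap}. \qed

\section{Skyrmion crystals: Proof of Theorem \ref{thm:QH}}\label{sec:QH}

Put $\epsilon=e^{-\pi r^2}=e^{-2\pi N/\sqrt3}$. Then
\[
 \beta_N-1=(6+o(1))\epsilon,\qquad e^{-3.7N}<\epsilon<e^{-3.6N}.
\]
In this section $N\to\infty$, and all terms $o(1)$ are uniform in the state.

For a hexagonal crystal, \eqref{rhohex} gives $\rho=N(1+P)$, where $P$ has $C^2$ norm
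at most $CN\sqrt\epsilon$. So the crystal is a texture for large $N$, and
$\log(1+P)-P$ has $C^2$ norm at most $CN^2\epsilon$. The lattice $N\cH$ has six
shortest vectors, of length $r$. Therefore $\cC=(6+o(1))r^3\epsilon$. It remains to
prove the lower bound.

\subsection{A refinement of the basic inequality}

\begin{lemma}\label{lem:refined}
Let $\delta=N^{-3}$ and $w(\xi)=\min\{1,C_0N\epsilon\,e^{\pi|\xi|^2}\}$, with a
suitable absolute constant $C_0$. Then, for every $v\in\cF^N$,
\[
 \int_{|\xi|>\delta}w\,|\hat\rho_v|^2\ \ge\ (6-o(1))\,\epsilon
 \int_{|\xi|\le\delta}|\hat\rho_v|^2 .
\]
\end{lemma}

\begin{proof}
Poisson summation over $\sqrt t\Lambda$ and the two inequalities in \eqref{f} give
$\beta_t-1\ge\hat f(0)/t-f(0)$ for all $t>0$. Equality holds at $t=N$, so the
derivatives in $t$ agree there. Thus
\[
 f(0)\le\frac{\hat f(0)}N=-N\,\partial_t\beta_t\big|_{t=N}\le C_0N\epsilon .
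\]
Since $\hat f\ge0$, we have $f\le f(0)$. Hence $f_+\le w\,e^{-\pi|\xi|^2}$. Splitting
the integral at $|x|=r$, we find $\int|x|^2f_+\le CN^3\epsilon$. It follows that
\[
 \hat f(\xi)=\hat f(0)-\int f(x)\big(1-\cos(2\pi\xi\wedge x)\big)dx
 \ \ge\ \hat f(0)-CN^3\epsilon\,|\xi|^2 .
\]
Together with $f\le f(0)$ and \eqref{f}, this gives $\hat f/N-f\ge(6-o(1))\epsilon$ for
$|\xi|\le\delta$. By \eqref{basic} and $\hat f\ge0$,
\[
 \int_{|\xi|>\delta}f_+\,\mu\ \ge\ \int_{|\xi|\le\delta}\big(\hat f/N-f\big)\mu .
\]
Finally, insert $\mu=e^{\pi|\xi|^2}|\hat\rho_v|^2$.
\end{proof}

\subsection{Localization}

Let $u$ be a texture and $h=\log\rho$. We may assume that $\cC(u)\le6r^3\epsilon$. Let
$h^{\rm lo}=\sum_{|\zeta|\le1}h_\zeta\chi_\zeta$, and define
\begin{gather*}
 \ell_y(z)=h^{\rm lo}(y)+\nabla h^{\rm lo}(y)\cdot z,\qquad
 k_y(z)=h(y+z)-\ell_y(z),\\
 K(y)=\sup_z\frac{|k_y(z)|}{1+|z|^2}.
\end{gather*}
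Call $y$ \emph{good} if $K(y)\le e^{-N}$. By Lemma \ref{lem:max},
$\av{K^2}\le C\,\cC(u)$. So the points that are not good fill a fraction at most
$Cr^3\epsilon\,e^{2N}=o(1)$ of a period cell.

Let $R=N^4$, $t=(1-R^{-2})^{1/2}$ and $G(z)=e^{-\pi|z|^2/R^2}$. Then
$\hat G=R^2e^{-\pi R^2|\xi|^2}$ and $\|G\|^2=R^2/2$.

Fix a good $y$. Write $T_{-y}u=\Phi e^{-\pi|z|^2/2}$ with $\Phi:\C\to\C^N$ entire, and
$\ell_y=2\operatorname{Re}L$ with $L$ holomorphic and affine. Put
\[
 v(z)=\Phi(tz)\,e^{-L(tz)}\,e^{-\pi|z|^2/2}.
\]
Then $\rho_v(z)=G(z)e^{k_y(tz)}$, and $v\in\cF^N$. Let $g_y(z)=G(z)k_y(tz)$. From
$|k_y(z)|\le e^{-N}(1+|z|^2)$ and $|e^k-1-k|\le k^2e^{|k|}$ we obtain, for large $N$,
\[
 \|g_y\|\le Ce^{-N}R^3,\qquad
 \|\rho_v-G-g_y\|\le Ce^{-2N}R^5=o(\sqrt\epsilon).
\]
Moreover $\int_{|\xi|>\delta}|\hat G|^2=e^{-2\pi N^2}\|G\|^2$, because $R\delta=N$.
Since $w\le1$, Lemma \ref{lem:refined} and the triangle inequality yield
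\begin{equation}\label{local}
 \int w\,|\hat g_y|^2\ \ge\ (6-o(1))\,\epsilon\,\|G\|^2\qquad\text{for all good }y .
\end{equation}

\subsection{Averaging}

We have $g_y=\sum_\zeta h_\zeta\chi_\zeta(y)\,G_\zeta$, where
\[
 G_\zeta(z)=
 \begin{cases}
 G(z)\big(\chi_{t\zeta}(z)-1-2\pi it\,\zeta\wedge z\big),&|\zeta|\le1,\\
 G(z)\chi_{t\zeta}(z),&|\zeta|>1 .
 \end{cases}
\]
Average \eqref{local} over $y$; its left side is nonnegative also at points that are
not good. Parseval's identity gives
\begin{equation}\label{avg}
 \sum_\zeta|h_\zeta|^2J(\zeta)\ge(6-o(1))\,\epsilon,\qquad
 J(\zeta):=\|G\|^{-2}\int w\,|\hat G_\zeta|^2 .
\end{equation}
We claim that $J(\zeta)\le(1+o(1))|\zeta|^3/r^3$, uniformly in $\zeta$. There are three
ranges.
\begin{itemize}
\item If $|\zeta|>r-2$, the claim follows from $J\le1$.
\item If $1<|\zeta|\le r-2$, then $\hat G_\zeta=\hat G(\cdot+t\zeta)$. On the disc
$|\xi+t\zeta|\le1$ we have $|\xi|\le r-1$, so $w\le CNe^{-2\pi r}$ there. Hence
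$J\le CNe^{-2\pi r}+e^{-2\pi R^2}=o(r^{-3})$.
\item If $|\zeta|\le1$, then
$\hat G_\zeta=\hat G(\cdot+t\zeta)-\hat G-t\zeta\cdot\nabla\hat G$. By Taylor's formula,
its norm in $L^2(e^{\pi|\xi|^2}d\xi)$ is at most $CR^3|\zeta|^2$. Hence
$J\le CN\epsilon R^4|\zeta|^4=o(r^{-3})|\zeta|^3$.
\end{itemize}
Inserting the claim into \eqref{avg} gives $\cC(u)\ge(6-o(1))r^3\epsilon$. \qed

\appendix

\section{The minimum of $\Theta$}

The location of the minimum is due to Baernstein \cite{Bae}. We include a short proof,
with strictness, for the one Gaussian that we need.

\begin{lemma}\label{lem:Theta}
The function $\Theta$ attains its minimum $\Theta_0$ exactly on $\pm p+\Gamma$, and
$\Theta_0<0.93$.
\end{lemma}

\begin{proof}
Let $q=e^{-2\pi/\sqrt3}=0.0265\ldots$. Let $\sum'$ denote the sum over $\Gamma$ without
the origin and the six shortest vectors. Then
\begin{equation}\label{tails}
 \sum{}'e^{-\pi|\xi|^2}=6q^3+6q^4+12q^7+\dots<2\cdot10^{-4},\qquad
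 2\pi^2\sum{}'|\xi|^2e^{-\pi|\xi|^2}<10^{-2}.
\end{equation}
Choose shortest vectors with $\xi_1+\xi_2+\xi_3=0$. Let $x_j\in[-\pi,\pi]$ be congruent
to $2\pi\xi_j\wedge a$ modulo $2\pi$, and put $d=|1+e^{ix_1}+e^{-ix_2}|$. Then
$d^2=3+2\sum_j\cos x_j$, so
\[
 \Theta(a)=1-3q+qd^2+S(a),\qquad S(a)=\sum{}'e^{-\pi|\xi|^2}\chi_\xi(a).
\]
We have $d=0$ exactly when $x_1=x_2=x_3=\pm2\pi/3$, that is, when $a\equiv\pm p$. In
particular $\Theta(p)=\Theta(-p)<0.93$.

If $d\ge1/3$, then $\Theta(a)-\Theta(p)>q/9-4\cdot10^{-4}>0$.

Let $0<d<1/3$. The triangle inequality gives $|2\cos(x_j/2)-1|\le d$ for each $j$.
Since $2\cos(x/2)$ is concave and decreasing on $[0,\pi]$, it follows that
$x_j=\pm2\pi/3+y_j$ with $|y_j|\le2\pi d/3$. As $\sum_jx_j\in2\pi\Z$ and
$|\sum_jy_j|<2\pi/3$, the three signs agree and $\sum_jy_j=0$. Thus
$a\equiv\pm p+a'$, where $y_j=2\pi\xi_j\wedge a'$. From
$\sum_jy_j^2=4\sqrt3\,\pi^2|a'|^2$ we get $|a'|\le d$.

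The function $S$ is invariant under rotation by $2\pi/3$ about $\pm p$, so its gradient
vanishes there. Taylor's formula and \eqref{tails} now give
$\Theta(a)-\Theta(p)\ge(q-10^{-2})d^2>0$.
\end{proof}

\section{Estimate of the maximal function $K$}

\begin{lemma}\label{lem:max}
In the notation of Section \ref{sec:QH}, $\av{K^2}\le C\,\cC(u)$.
\end{lemma}

\begin{proof}
We use the standard estimate behind Peetre's maximal inequality. For periodic $g$ and
$s>0$, let
\[
 M_sg(y)^2=s^2\int\frac{|g(y+x)|^2}{(1+s^2|x|^2)^2}\,dx,
 \qquad\text{so that}\quad\av{(M_sg)^2}=\pi\av{|g|^2}.
\]
Suppose that $g$ has frequencies in $|\zeta|\le s$. Then $g=g*s^2\varphi(s\,\cdot)$ for
a fixed Schwartz function $\varphi$. The Cauchy--Schwarz inequality gives
\[
 |\nabla^ng(y+z)|\le Cs^n(1+s^2|z|^2)\,M_sg(y),\qquad n=0,1,2 .
\]
Use Taylor's formula for $|z|\le1/s$ and the triangle inequality for $|z|>1/s$. In both
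cases
\[
 |g(y+z)-g(y)-\nabla g(y)\cdot z|\le Cs^2|z|^2M_sg(y).
\]
Apply this to the part $g$ of $h$ with $s/2<|\zeta|\le s$, for
$s=1,\frac12,\frac14,\dots$. This part has $\av{|g|^2}\le8s^{-3}\cC(u)$. So it
contributes at most $Cs^{1/2}\cC(u)^{1/2}$ to $\av{K^2}^{1/2}$, and these bounds are
summable. The constant term of $h$ contributes nothing.

It remains to treat $h-h^{\rm lo}$. Write it as $B*g$, where
$\hat B=(1+|\xi|^2)^{-3/4}$ and $\av{|g|^2}\le C\,\cC(u)$. The Bessel kernel $B$ is
square integrable and decays exponentially. By the Cauchy--Schwarz inequality again,
\[
 |(h-h^{\rm lo})(y+z)|\le C(1+|z|^2)\,M_1g(y).
\]
So this part contributes at most $C\,\cC(u)^{1/2}$.
\end{proof}

\end{document}
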